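\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\perm}{\mathrm{perm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\PL}{{\oplus}\mathsf{L}}
\newcommand{\NC}{\mathsf{NC}}

\title{Polynomial Permanent and Hafnian Mod $2^k$ in Time $n^{o(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the permanent and the hafnian of an $n\times n$ matrix modulo $2^k$ have explicit algebraic branching programs of size $n^{O(k\sqrt{\log\log k/\log k})}$. The bound hides no factor depending on $k$, and the programs work over every commutative ring in which $2^k=0$. For matrices of integer polynomials this gives a deterministic algorithm whose exponent is sublinear in $k$ and which, for fixed $k$, still runs in $\PL\subseteq\NC^2$. This improves the theorem of Datta and Jaiswal \cite{DJ}. The exponent of all earlier algorithms is at least linear in $k$, even for sequential computation over the integers.

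We also prove that, up to a constant factor in $k$, the problem is equivalent to evaluating sums defined by $k$ binary constraints modulo $2^k$.
\end{abstract}

\section{Introduction}

The permanent agrees with the determinant modulo $2$, yet it is $\#\mathsf{P}$-hard to compute exactly. Valiant \cite{Val}, who proved the hardness, also showed that its last $k$ bits can be found in time $n^{O(k)}$. Datta and Jaiswal \cite{DJ} proved that for fixed $k$ this can be done in $\PL\subseteq\NC^2$, even when the entries are univariate integer polynomials. They left open the case of an arbitrary commutative ring of characteristic $2^k$.

In these algorithms, and in all others that we know of, each further bit costs another polynomial factor in $n$. It is natural to ask whether the exponent has to grow linearly with $k$. We show that it does not, and that neither the generality of the entries nor the parallelism has to be given up. Throughout, logarithms are binary and
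\[
\eta(k)=\sqrt{\frac{\log\log(k+3)}{\log(k+3)}} .
\]

\begin{theorem}\label{thm:main1}
Let $n\ge2$ and $k\ge1$, and let $A$ be an $n\times n$ matrix.
\begin{enumerate}
\item Over any commutative ring in which $2^k=0$, we can compute $\perm(A)$ with $n^{O(k\eta(k))}$ additions and multiplications.
\item If the entries are integer polynomials of degree at most $d$, given modulo $2^k$, we can compute $\perm(A)\bmod 2^k$ in deterministic time $n^{O(k\eta(k))}(d+1)^{O(1)}$. For fixed $k$ and $d\le\mathrm{poly}(n)$, the same algorithm runs in $\PL$.
\end{enumerate}
The implied constants are absolute. Both statements also hold for the hafnian of a symmetric matrix, and so for counting the perfect matchings of a general graph modulo $2^k$.
\end{theorem}

We do not determine the optimal exponent, but we identify it with that of a basic counting problem. Let $H$ be a loopless directed multigraph with at most $k$ arcs and no isolated vertices, and let each arc $e$ carry an $n\times n$ matrix $X^e$. We call
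\[
Z_H=\sum_{\varphi:V(H)\to[n]}\ \prod_{e=(u,v)}X^e_{\varphi(u),\varphi(v)}
\]
a \emph{$k$-constraint sum} of order $n$.

\begin{theorem}\label{thm:main2}
Consider the problems of computing, modulo $2^k$, a permanent, a hafnian and a $k$-constraint sum of order $n$, with entries in $\Z[x]$ of degree at most $d$. Let $\gamma\ge 0$ be nondecreasing. If one of them can be solved in time $f(k)n^{\gamma(k)}(d+1)^{O(1)}$ for some function $f$, then all three can be solved in time $f'(k)n^{\gamma(8k)+O(1)}(d+1)^{O(1)}$ for some function $f'$.
\end{theorem}

\subsection{Historical Survey}

For integer matrices, Valiant's algorithm takes time $O(n^{4k-3})$. Bj\"orklund, Husfeldt and Lyckberg \cite{BHL} lowered this to $n^{k+O(1)}$, the best published exponent for large $k$ that we know of. Braverman, Kulkarni and Roy \cite{BKR} placed the problem in $\PL$ for fixed $k$, and counted the perfect matchings of general graphs modulo $2^k$ in polynomial time.

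Polynomial entries were introduced for path problems. Bj\"orklund and Husfeldt \cite{BH} handled permanents in time $d^3n^{O(k)}$, Hirai and Namba \cite{HN} treated hafnians, and Datta and Jaiswal \cite{DJ} gave the parallel algorithm for permanents. The case $k=2$ is behind the shortest even cycle algorithm of Bj\"orklund, Husfeldt and Kaski \cite{BHK}. Chen, Cui, Li, Miao and Wang \cite{CCLMW} recently evaluated $(\perm-\det)/2$ over fields of characteristic two in matrix multiplication time.

On the negative side, Curticapean and Xia \cite{CX} proved that the permanent modulo $2^k$ is ${\oplus}\mathsf{W}[1]$-hard, so a bounded exponent is not expected. They also excluded time $n^{o(k/\log k)}$ under the parity version of the Exponential Time Hypothesis (ETH).

Recent preprints of OpenAI \cite{OAI}, of Claude (Anthropic) \cite{Ant}, and of Mazor and Pass \cite{MP} refute ETH. In particular, \cite{OAI} contracts Boolean tensor networks with $N$ wires and small degree in time $2^{O(N/\sqrt{\log N})}$, and \cite{Ring} gives a version for rings and large domains. These results concern sparse networks. They do not apply directly to the permanent of a dense matrix, whose natural network has $n^2$ wires whatever the modulus.

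\subsection{Our Techniques}

Our main step is to show that, modulo $2^k$, a hafnian can be written using networks with only $O(k\log n)$ Boolean wires.

The sign that separates the hafnian from the pfaffian is $(1-2)^{c}$, where $c$ counts the crossing pairs of edges. Modulo $2^k$, this sign is a polynomial of degree $2k-2$ in the edges. Together with Jacobi's identity, this reduces the hafnian to sums $\sum_S\hf(A_S)\pf(Q_S)$ over sets $S$ of fewer than $4k$ indices, where $Q$ is an inverse matrix. For permanents and $k=2$, an expansion by inversions followed by Jacobi's identity appears in \cite{CCLMW}.

Listing the two matchings on $S$ would cost a factor $k^{\Theta(k)}$, which destroys the saving once $k$ is a power of $n$. Instead we cut $S$ into about $k^{1/3}$ blocks and list only the \emph{number} of edges between each two blocks. The blocks become the nodes of a network, and its wires carry the endpoints of the edges.

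It remains to contract this network. That a subexponential contraction exists is the discovery of the works cited above, and we claim no novelty for it. We need it as an explicit formula over an extension of $\Z/2^k$ that can be generated in small space, so we give a complete proof, and our theorems depend on none of those preprints. We deform the identity map on the wires along a curve of low degree. At each of many special points the network almost falls into three parts, along a different partition for each point. Hermite interpolation then recovers its value from a few derivatives at each point. Passing to a complete network and recursing over levels is also the outline of \cite{Ant}, as described in \cite{Maj}. Representing a character by a low degree polynomial on a range of weights is familiar from Alman and Williams \cite{AW}, and interpolation from derivatives along a curve from Woodruff and Yekhanin \cite{WY}. Our ring of constants is the one used in \cite{DJ}.

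\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} reduces hafnians to networks and deduces Theorem~\ref{thm:main1} from the contraction bound, which is proved in Section~\ref{sec:networks}. Section~\ref{sec:converse} proves Theorem~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prelim}

Rings of coefficients are commutative with $1$. We write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, each in increasing order, and $A_S=A[S,S]$. For disjoint sets $S_1,\dots,S_p$ of integers, $\sgn(S_1,\dots,S_p)$ is the sign of the sequence that lists $S_1$ in increasing order, then $S_2$, and so on. For $S\subseteq[n]$, put $\bar S=[n]\setminus S$.

Two edges $\{a,b\}$ and $\{c,d\}$ \emph{cross} if $a<c<b<d$. For a matching $M$, let $\sgn(M)$ be $-1$ raised to the number of crossing pairs in $M$. Equivalently, it is the sign of the sequence that lists the edges of $M$ one after another, smaller end first.

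\begin{definition}
For a symmetric matrix $A$ and a skew-symmetric matrix $C$, both with zero diagonal,
\[
\hf(A)=\sum_M\prod_{\{i<j\}\in M}a_{ij},\qquad
\pf(C)=\sum_M\sgn(M)\prod_{\{i<j\}\in M}c_{ij},
\]
where $M$ ranges over the perfect matchings of the index set. Both are $1$ for the empty matrix.
\end{definition}

\begin{lemma}[Jacobi's identity for pfaffians]\label{lem:jacobi}
Let $C$ be invertible and $Q=-C^{-1}$. If $|S|$ is even, then $\sgn(S,\bar S)\,\pf(C_{\bar S})=\pf(C)\,\pf(Q_S)$.
\end{lemma}

\begin{proof}
It suffices to treat a generic $C$. Moving $S$ to the front multiplies $\pf(C)$ by $\sgn(S,\bar S)$, so assume that $S$ comes first. Let $P$ have the rows of $C^{-1}$ on $S$ and those of the identity on $\bar S$. Then $PCP^T=Q_S\oplus C_{\bar S}$ and $\det P=\pf(Q_S)^2$. Take pfaffians and cancel the nonzero factor $\pf(Q_S)$.
\end{proof}

\begin{definition}
An \emph{algebraic branching program} (ABP) is an acyclic digraph with a source and a sink, whose arcs are labelled by variables or constants. It computes the sum, over all paths from the source to the sink, of the product of the labels. Its size is the number of vertices and arcs.
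\end{definition}

The pfaffian has ABPs of polynomial size over $\Z$ that are constructible in logspace \cite{MSV}.

\begin{observation}\label{obs:abp}
The following operations increase size only polynomially. They take polynomial time, and logspace over a fixed finite ring.
\begin{enumerate}
\item Turning a formula into an ABP, and substituting ABPs for variables.
\item Extracting the coefficient $[z^j]$ of a variable $z$, for $j$ given in unary. (Make $j+1$ copies of each vertex to record the degree.)
\item Extracting a coordinate when the constants lie in a free algebra of rank $\rho$ over a subring. (Make $\rho$ copies of each vertex and replace labels by their multiplication matrices.)
\end{enumerate}
\end{observation}

A $\#\mathsf L$ function counts the accepting paths of a nondeterministic logspace machine, and $\PL$ consists of the problems decided by the parity of such a function. Any fixed number of low order bits of a $\#\mathsf L$ function can be computed in $\PL$ \cite{BDHM}.

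Our constants will come from the ring
\[
\RR=\Z[\theta]\big/\big(2^k,\ \theta^{2\cdot3^l}+\theta^{3^l}+1\big),
\]
which is free of rank $2\cdot 3^l$ over $\Z/2^k$. The polynomial is irreducible modulo $2$ \cite[Theorem 1.1.28]{vL}, so every element that is nonzero modulo $2$ is a unit. The element $\omega=\theta^{3^l}$ satisfies $1+\omega+\omega^2=0$, and $\theta$ has order $3^{l+1}$ modulo $2$. Hence $3$, the elements $t_i=\theta^i$ for $1\le i\le3^{l+1}$, and the differences of distinct $t_i$ are all units.

\begin{definition}
A \emph{$(p,B)$-network} consists of a set of Boolean variables, called bits, and $p$ ring-valued tables $f_1,\dots,f_p$. Each table is a function of at most $B$ bits, and each bit is read by exactly two tables. The \emph{value} of the network is the sum of $f_1\cdots f_p$ over all assignments to the bits.
\end{definition}

\section{Permanent and Hafnian Mod $2^k$}\label{sec:main}

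In this section $n$ is even, and $A$ is the symmetric $n\times n$ matrix with zero diagonal whose entries $a_{ij}$, $i<j$, are indeterminates. We prove the following algebraic form of the main theorem.

\begin{theorem}\label{thm:abp}
The polynomial $\hf(A)$ has an ABP over $\Z/2^k$ of size $n^{O(k\eta(k))}$. The ABP can be constructed in time $n^{O(k\eta(k))}$, and in logspace if $k$ is fixed.
\end{theorem}

If $k\ge n^2$, then $n=O(k\eta(k))$ and the defining sum of $\hf(A)$ is small enough. So we assume $k<n^2$.

\subsection{Reduction to small submatrices}

Let $\tilde A$ be the skew-symmetric matrix that agrees with $A$ above the diagonal. For $0\le j\le\min(2k-2,n/2)$, put
\[
c_j=\sum_{i=0}^{2k-2-j}(-1)^i\binom{n/2-j}{i}.
\]
In this section $j$ always lies in this range.

\begin{lemma}\label{lem:expand}
$\displaystyle \hf(A)\equiv\sum_j c_j\sum_{|S|=2j}\sgn(S,\bar S)\,\hf(A_S)\,\pf(\tilde A_{\bar S})\pmod{2^k}$.
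\end{lemma}

\begin{proof}
For a matching $F$, let $w(F)=\sum_X(-2)^{|X|}$, where $X$ ranges over the sets of crossing pairs of $F$ that together involve every edge of $F$. Writing $-1=1-2$ for each crossing pair gives $\sgn(M)=\sum_{F\subseteq M}w(F)$ for every matching $M$. By M\"obius inversion,
\[
w(F)=\sum_{F'\subseteq F}(-1)^{|F|-|F'|}\sgn(F').
\]
If $|F|\ge2k-1$, then every such $X$ has at least $k$ pairs, so $2^k$ divides $w(F)$. Let $M$ be a perfect matching of $[n]$. We drop these $F$, substitute the last formula for the others, and collect the terms with the same $F'$. This gives
\begin{equation}\label{eq:sign}
\sgn(M)\equiv\sum_{F\subseteq M,\ |F|\le2k-2}c_{|F|}\,\sgn(F)\pmod{2^k}.
\end{equation}
If $S$ is the vertex set of $F\subseteq M$, then $\sgn(M)\sgn(F)=\sgn(S,\bar S)\sgn(M\setminus F)$. Multiply \eqref{eq:sign} by $\sgn(M)\prod_{e\in M}a_e$ and sum over $M$. The left side becomes $\hf(A)$. On the right side, for fixed $S$, the matchings $F$ and $M\setminus F$ range independently over the perfect matchings of $S$ and of $\bar S$.
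\end{proof}

The pfaffians in Lemma~\ref{lem:expand} are still large. To apply Jacobi's identity without dividing, let $J$ be the direct sum of $n/2$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Over the power series in a new variable $z$, put
\[
C=J+z\tilde A,\qquad Q=-C^{-1}=\sum_{i\ge0}z^i(J\tilde A)^iJ,\qquad
\Phi_j(A,Q)=\sum_{|S|=2j}\hf(A_S)\,\pf(Q_S).
\]
If $|S|=2j$, then $\pf(\tilde A_{\bar S})=[z^{n/2-j}]\,\pf(C_{\bar S})$. So Lemmas~\ref{lem:jacobi} and~\ref{lem:expand} give
\begin{equation}\label{eq:main}
\hf(A)\equiv\sum_jc_j\,[z^{n/2-j}]\ \pf(C)\,\Phi_j(A,Q)\pmod{2^k}.
\end{equation}
In \eqref{eq:main} we may truncate the series $Q$ after $z^{n/2}$. Its entries then have ABPs of size $n^{O(1)}$.

\subsection{Reduction to networks}

Put $p=\lceil k^{1/3}\rceil$, $s=\lceil4k/p\rceil$ and $B=2s\lceil\log(n+1)\rceil$. Note that $pB=O(k\log n)$.

\begin{lemma}\label{lem:network}
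$\Phi_j(A,Q)$ is a signed sum of the values of $n^{O(k^{2/3})}$ explicit $(p,B)$-networks. Every entry of their tables is a signed sum of $n^{O(k^{2/3})}$ monomials of degree at most $2s$ in the entries of $A$ and $Q$.
\end{lemma}

\begin{proof}
Since $2j\le4k$, we can fix integers $0\le\sigma_1,\dots,\sigma_p\le s$ with sum $2j$. Each set $S$ of size $2j$ splits uniquely into consecutive blocks $S_1<\dots<S_p$ with $|S_\alpha|=\sigma_\alpha$. Let $n_0=0$ and $n_\alpha=\max(S_\alpha\cup\{n_{\alpha-1}\})$. Once $n_1,\dots,n_p$ are fixed, the blocks can be chosen independently of each other, subject to
\begin{equation}\label{eq:block}
|S_\alpha|=\sigma_\alpha,\qquad S_\alpha\subseteq(n_{\alpha-1},n_\alpha],\qquad\max(S_\alpha\cup\{n_{\alpha-1}\})=n_\alpha .
\end{equation}

Classify the perfect matchings of $S$ by the sets $X_{\alpha\beta}$ of elements of $S_\alpha$ whose partner lies in $S_\beta$. The sizes $\mu_{\alpha\beta}=|X_{\alpha\beta}|$ form a symmetric matrix with even diagonal and row sums $\sigma_\alpha$. Thus
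\[
\hf(A_S)=\sum_\mu\sum_X\ \prod_\alpha\hf(A_{X_{\alpha\alpha}})\prod_{\alpha<\beta}\perm A[X_{\alpha\beta},X_{\beta\alpha}],
\]
where $X$ ranges over the ordered partitions $S_\alpha=X_{\alpha1}\sqcup\dots\sqcup X_{\alpha p}$ of all blocks with the sizes $\mu$. Similarly,
\[
\pf(Q_S)=\sum_\nu\epsilon(\nu)\sum_Y\ \prod_\alpha\sgn(Y_{\alpha1},\dots,Y_{\alpha p})\,\pf(Q_{Y_{\alpha\alpha}})\prod_{\alpha<\beta}\det Q[Y_{\alpha\beta},Y_{\beta\alpha}],
\]
with a sign $\epsilon(\nu)$ that depends only on the matrix $\nu$ of sizes. To see this, pass from the increasing order of $S$ to the list of edges in three steps.
\begin{itemize}
\item Rearrange each $S_\alpha$ as $Y_{\alpha1},\dots,Y_{\alpha p}$. This gives the displayed signs.
\item Move whole segments so that $Y_{\beta\alpha}$ follows $Y_{\alpha\beta}$ for $\alpha<\beta$, and interleave these two segments. This permutation of positions depends only on $\nu$, and $\epsilon(\nu)$ is its sign.
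\item Permute within each $Y_{\alpha\alpha}$, and within each $Y_{\beta\alpha}$ with $\alpha<\beta$. This gives the signs inside the pfaffians and determinants.
\end{itemize}

Now fix $n_1,\dots,n_p$, $\mu$ and $\nu$. There are at most $(n+1)^p(s+1)^{2p^2}=n^{O(k^{2/3})}$ choices, as $k<n^2$. For $\alpha<\beta$, let the tables $f_\alpha$ and $f_\beta$ share bits that encode the increasing lists $X_{\alpha\beta}$ and $Y_{\alpha\beta}$. Table $f_\alpha$ then reads at most $2\sigma_\alpha$ indices, that is, at most $B$ bits. It is zero on invalid encodings, and otherwise
\[
f_\alpha=\sum\ \sgn(Y_{\alpha1},\dots,Y_{\alpha p})\,\hf(A_{X_{\alpha\alpha}})\,\pf(Q_{Y_{\alpha\alpha}})\prod_{\beta<\alpha}\perm A[X_{\beta\alpha},X_{\alpha\beta}]\,\det Q[Y_{\beta\alpha},Y_{\alpha\beta}].
\]
The sum is over all $S_\alpha$ satisfying \eqref{eq:block} and all $X_{\alpha\beta},Y_{\alpha\beta}$ with $\beta\le\alpha$, of the prescribed sizes, such that $(X_{\alpha\beta})_{\beta\in[p]}$ and $(Y_{\alpha\beta})_{\beta\in[p]}$ both partition $S_\alpha$.

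By the two expansions above, $\epsilon(\nu)$ times the value of this network is the part of $\Phi_j$ with the given $n_1,\dots,n_p,\mu,\nu$. A monomial in an entry of $f_\alpha$ is specified by $S_\alpha$ together with at most two block numbers and two partners for each of its elements. So there are $(pn)^{O(s)}=n^{O(k^{2/3})}$ of them.
\end{proof}

\subsection{Complexity Analysis}

We use the following bound, which is proved in Section~\ref{sec:networks}.

\begin{theorem}\label{thm:contract}
Let $k,p,B\ge1$. There is an $l$, depending only on $p$ and with $3^l=O(\log2p)$, for which the following holds. The value of any $(p,B)$-network, as a polynomial in the entries of its tables, has a formula over $\RR$ of size $2^{O(pB\eta(p))}$. The formula can be constructed in time $k^{O(1)}2^{O(pB\eta(p))}$, and in space $O(B)$ if $k$ and $p$ are fixed.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
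We have $pB=O(k\log n)$ and $\eta(p)=O(\eta(k))$. Hence each network of Lemma~\ref{lem:network} has a formula of size $n^{O(k\eta(k))}$. Substitute the expressions for the table entries and sum over the networks. Since $k^{2/3}=O(k\eta(k))$, we get a formula of size $n^{O(k\eta(k))}$ over $\RR$ for $\Phi_j$ in the entries of $A$ and $Q$.

Now follow \eqref{eq:main}. Substitute the ABPs for the truncated entries of $Q$, multiply by the ABP for $\pf(C)$, extract the coefficient of $z^{n/2-j}$, and sum over $j$ with weights $c_j$. Finally, take the coordinate of $1$ in the basis $1,\theta,\theta^2,\dots$ of $\RR$ over $\Z/2^k$. By Observation~\ref{obs:abp}, the size and the construction time remain $n^{O(k\eta(k))}$.

If $k$ is fixed, then $B=O(\log n)$ and every object enumerated in Lemma~\ref{lem:network} has $O(\log n)$ bits. So the construction is a composition of a constant number of logspace steps.
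\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Since $\perm(A)=\hf\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$, it suffices to treat hafnians. The ABP of Theorem~\ref{thm:abp} can be evaluated over any ring with $2^k=0$, using two operations per arc. This proves the first statement. Taking the ring $(\Z/2^k)[x]/(x^{nd+1})$ gives the time bound in the second.

For fixed $k$, substitute the polynomial entries and extract the coefficient of a given power of $x$. This yields, in logspace, an acyclic digraph with labels in $\{0,\dots,2^k-1\}$. Replace each label by that many parallel arcs. The coefficient is then congruent modulo $2^k$ to the number of paths from source to sink, which is a $\#\mathsf L$ function. So its $k$ bits can be computed in $\PL$.
\end{proof}

\begin{remark}
The preprint \cite{Ring} states a bound of $2^{O(ma\log q/\sqrt{\log(2+m)})}$ operations for a sum of products of $m$ tables of arity $a$ over a domain of size $q$. The networks of Lemma~\ref{lem:network} have $m=p$, $a\le2s$ and $q=n$. Using that bound in place of Theorem~\ref{thm:contract} lowers the number of operations to $n^{O(k/\sqrt{\log(k+1)})}$. We do not rely on this anywhere.
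\end{remark}

\subsection{Example}

Let $A$ be the adjacency matrix of $K_8$, so $\hf(A)=105$, and let $k=2$. Then $(c_0,c_1,c_2)=(3,-2,1)$. Every pfaffian in Lemma~\ref{lem:expand} equals $1$. For $j=0,1,2$, the hafnians $\hf(A_S)$ are $1,1,3$, and the signs $\sgn(S,\bar S)$ sum to $1,4,6$. The lemma gives $3-2\cdot4+3\cdot6=13$, and indeed $13\equiv105\pmod4$.

\section{Networks via Interpolation}\label{sec:networks}

We now prove Theorem~\ref{thm:contract}. Modules are over the polynomial ring over $\RR$ whose variables are the table entries.

Let $V$ be a free module with an ordered basis, whose elements we call \emph{wires}. Its exterior algebra $\Lambda V$ has a basis $e_X$ indexed by the sets $X$ of wires. Let $\langle\cdot,\cdot\rangle$ be the bilinear form for which this basis is orthonormal. An element is \emph{pure} if all its terms have degrees of the same prescribed parity. Pure elements commute up to a sign determined by their parities.

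A linear map $M$ on $V$ induces an algebra homomorphism $\Lambda M$, whose matrix entries are minors of $M$. A linear form $h$ induces the contraction
\[
\iota_h(v_1\wedge\dots\wedge v_q)=\sum_i(-1)^{i-1}h(v_i)\,v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_q .
\]
It satisfies $\iota_h(\xi\wedge\xi')=\iota_h\xi\wedge\xi'\pm\xi\wedge\iota_h\xi'$ for pure $\xi$. We write $gh$ for the map $v\mapsto h(v)g$.

\begin{lemma}\label{lem:update}
For scalars $\lambda_f$, vectors $g_f$ and linear forms $h_f$, indexed by a finite ordered set,
\[
\Lambda\Big(M+\sum_f\lambda_fg_fh_f\Big)\xi=\sum_{I=\{f_1<\dots<f_q\}}\Big(\prod_{f\in I}\lambda_f\Big)\,g_{f_1}\wedge\dots\wedge g_{f_q}\wedge(\Lambda M)\,\iota_{h_{f_q}}\cdots\iota_{h_{f_1}}\xi .
\]
\end{lemma}

\begin{proof}
Expand $\bigwedge_i(Mv_i+\lambda h(v_i)g)$ and use $g\wedge g=0$. This gives $\Lambda(M+\lambda gh)\xi=(\Lambda M)\xi+\lambda\,g\wedge(\Lambda M)\iota_h\xi$. Now use induction on the number of summands.
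\end{proof}

\subsection{Pre-processing}

\begin{definition}
Let $\Omega$ be a finite ordered set. An \emph{$\Omega$-system} has the wires $\Omega\times\Omega\times[m]$ for some $m\ge 1$, where $(x,y,j)$ has \emph{tail} $x$ and \emph{head} $y$. For each $x\in\Omega$ it has a pure element $T_x$ in the exterior algebra on the wires with tail $x$. For each $y\in\Omega$ it has a pure element $U_y$ in the exterior algebra on the wires with head $y$. Its \emph{value} is $\big\langle\bigwedge_yU_y,\ \bigwedge_xT_x\big\rangle$.
\end{definition}

\begin{lemma}\label{lem:pre}
Let $|\Omega|=K\le p^{1/3}$. The value of a $(p,B)$-network is a signed sum of the values of $2^{K^2}$ $\Omega$-systems with at most $5pB$ wires. Each coordinate of their elements is $0$, $1$ or a product of at most $p$ table entries.
\end{lemma}

\begin{proof}
Divide the tables into groups indexed by $x\in\Omega$, each with at most $2p/K$ tables. Every bit has two \emph{occurrences}, one in each table that reads it. For each unordered pair of groups, possibly equal, take the bits whose occurrences lie in this pair and deal them out in turn to $K$ \emph{checkers} $y\in\Omega$. At most $m=\lceil2pB/K^2\rceil+2K$ occurrences in group $x$ belong to bits with checker $y$. Give each of them its own wire $(x,y,j)$. The total number of wires is $mK^2\le2pB+K^2+2K^3\le5pB$.

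Regard a set $X$ of wires as a Boolean assignment to all wires. Let $T_x(X)$ be the product of the tables of group $x$. Let $U_y(X)$ be $1$ if the two occurrences of every bit with checker $y$ agree and all unused wires with head $y$ are $0$, and let it be $0$ otherwise. The value of the network is $\sum_X\prod_xT_x(X)\prod_yU_y(X)$.

Split this sum according to the parities of $X$ on the $K^2$ bundles $\{(x,y)\}\times[m]$. For one choice of parities, set to zero the entries of $T_x$ and $U_y$ that violate it. Read the resulting tables as the coordinates of pure elements, with the wires of each ordered lexicographically. The product $\bigwedge_xT_x$ lists the wires of $X$ by tail first, and $\bigwedge_yU_y$ lists them by head first. These two orders differ by a permutation of whole bundles, whose sign depends only on the chosen parities.
\end{proof}

\subsection{Deforming a character}

Let $G=\F_3^D$ with $1\le D\le3^{l+1}$. An \emph{$i$-line} is a set of three points of $G$ that differ only in coordinate $i$.

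\begin{lemma}\label{lem:char}
Let $\delta\ge1$ be an integer and $a\in G$. There are polynomials $F_{a,s}\in\RR[t]$ of degree less than $\delta$, one for each $s\in G$, such that
\begin{enumerate}
\item $F_{a,s}(0)=\omega^{a\cdot s}$;
\item for each $i\in[D]$, the function $s\mapsto F_{a,s}(t_i)$ is constant on all but at most $4|G|/(3\delta)$ of the $i$-lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_i(s)\in\{0,1,2\}$ represent $a_is_i$, and let $w(s)=\sum_iw_i(s)\in\Z$. For an offset $o\in\{0,\dots,\delta-1\}$, let $e(s)=(w(s)+o)\bmod\delta$. Call $s$ \emph{marginal} if $e(s)\in\{0,1,\delta-2,\delta-1\}$. By averaging, we can choose $o$ so that at most $4|G|/\delta$ points are marginal. Put $\beta(s)=w(s)-e(s)$ and define, using power series in $y$,
\[
F_{a,s}(t)=\omega^{\beta(s)}\sum_{j=0}^{\delta-1}(\omega-1)^j\,[y^j]\ (1+y)^{-\beta(s)}\prod_{i=1}^D\Big(1+\big(1-t/t_i\big)\big((1+y)^{w_i(s)}-1\big)\Big).
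\]
Every factor $t$ comes with a factor $y$, so the degree is less than $\delta$.

At $t=0$ the series equals $(1+y)^{e(s)}$, a polynomial of degree less than $\delta$. The sum over $j$ evaluates it at $y=\omega-1$. Hence $F_{a,s}(0)=\omega^{\beta(s)+e(s)}=\omega^{a\cdot s}$.

At $t=t_i$ the $i$th factor is $1$, so the value depends on $s_i$ only through $\beta(s)$. Along an $i$-line, $w$ varies by at most $2$. Therefore $\beta$ is constant on every $i$-line that contains a non-marginal point. Each remaining $i$-line consists of three marginal points.
\end{proof}

\subsection{Splitting a system}

\begin{lemma}\label{lem:split}
Let $\Omega=G\times\Omega'$. The value of an $\Omega$-system with $r$ wires is a linear combination of
\[
2^{O\left(r\sqrt{\log(2D)/D}\right)}
\]
terms, each the product of the values of three $\Omega'$-systems with $r/3$ wires. Each coordinate of an element of a new system is a linear combination of at most $2^{r/(3|\Omega'|)}$ products of $|G|/3$ coordinates of old elements. All coefficients lie in $\RR$ and depend on the old elements only through their parities.
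\end{lemma}

\begin{proof}
Put $\delta=\lceil\sqrt{D\log(2D)}\,\rceil$, so that $\delta\le D$.

\medskip\noindent\textbf{Step 1: a curve through the identity.}
Say that the wire $((u,x'),(v,y'),j)$ has \emph{type} $\tau=(a,x',y',j)$, where $a=v-u$. Denote it by $e_{\tau,u}$. There are $r/|G|$ types. For $s\in G$, put
\[
\phi_{\tau,s}=\sum_{u\in G}\omega^{-s\cdot u}e_{\tau,u},\qquad
\psi_{\tau,s}=\sum_{u\in G}\omega^{-s\cdot(u+a)}e_{\tau,u}=\omega^{-a\cdot s}\phi_{\tau,s}.
\]
Both families are bases of $V$, because $1+\omega+\omega^2=0$ and $3$ is a unit. Define
\[
M(t)\,\phi_{\tau,s}=F_{a,s}(t)\,\psi_{\tau,s}.
\]
By Lemma~\ref{lem:char}, $M(0)$ is the identity, and the entries of $\Lambda M(t)$ are polynomials in $\RR[t]$ of degree less than $\delta r$.

\medskip\noindent\textbf{Step 2: the curve near $t_i$.}
Fix $i\in[D]$. For an $i$-line $\ell$ and $b\in\F_3$, let $\ell(b)$ be its point with $i$th coordinate $b$. For $c\in\F_3$, let $\phi_{\tau,\ell,c}$ be the part of $\phi_{\tau,\ell(0)}$ on the wires with $u_i=c$. Let $\psi_{\tau,\ell,c}$ be the part of $\psi_{\tau,\ell(0)}$ on the wires with $v_i=c$. Then $\phi_{\tau,\ell(b)}=\sum_c\omega^{-bc}\phi_{\tau,\ell,c}$, and the same holds for $\psi$. So these are again two bases, and
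\[
M(t)\,\phi_{\tau,\ell,c}=\sum_{c'\in\F_3}\Big(\frac13\sum_{b\in\F_3}\omega^{b(c-c')}F_{a,\ell(b)}(t)\Big)\psi_{\tau,\ell,c'} .
\]
Define a constant map $M_i$ by $M_i\phi_{\tau,\ell,c}=F_{a,\ell(0)}(t_i)\,\psi_{\tau,\ell,c}$. For each of the $3r$ tuples $f=(\tau,\ell,c,c')$, let $g_f=\psi_{\tau,\ell,c'}$, and let $h_f$ be the coordinate form of $\phi_{\tau,\ell,c}$ in its basis. Then
\begin{equation}\label{eq:near}
M(t)=M_i+\sum_f\lambda_f(t)\,g_fh_f
\end{equation}
for certain $\lambda_f\in\RR[t]$. Call $f$ \emph{good} if $s\mapsto F_{a,s}(t_i)$ is constant on $\ell$. In that case $\lambda_f(t_i)=0$. By Lemma~\ref{lem:char}, the number of tuples that are not good is at most $9\cdot\frac{r}{|G|}\cdot\frac{4|G|}{3\delta}=12r/\delta$.

\medskip\noindent\textbf{Step 3: interpolation.}
Let $N=\lceil\delta r/D\rceil$. The monic polynomials $(t-t_i)^N$ generate pairwise comaximal ideals, since the differences of the $t_i$ are units. So for $P\in\RR[t]$ there is a unique polynomial of degree less than $DN$ that is congruent to $P$ modulo $(t-t_i)^N$ and to $0$ modulo the other $D-1$ powers. Let $\rho_i(P)$ be its value at $0$. The map $\rho_i$ is linear and vanishes on the multiples of $(t-t_i)^N$. Moreover, $P(0)=\sum_i\rho_i(P)$ whenever $\deg P<DN$.

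Apply this to every entry of $\Lambda M(t)$, and expand the $i$th summand by \eqref{eq:near} and Lemma~\ref{lem:update}. For $T=\bigwedge_xT_x$ we obtain
\begin{equation}\label{eq:interp}
T=\sum_{i=1}^D\ \sum_{I=\{f_1<\dots<f_q\}}\rho_i\Big(\prod_{f\in I}\lambda_f\Big)\ g_{f_1}\wedge\dots\wedge g_{f_q}\wedge(\Lambda M_i)\,\iota_{h_{f_q}}\cdots\iota_{h_{f_1}}T,
\end{equation}
where the inner sum uses the tuples belonging to $i$. The coefficient is zero if $I$ contains $N$ or more good tuples. So the number of terms that we need to keep is at most
\[
D\cdot2^{12r/\delta}\sum_{j<\delta r/D}\binom{3r}{j}\ \le\ D\cdot2^{12r/\delta}\Big(\frac{3eD}{\delta}\Big)^{\delta r/D}=2^{O\left(r\sqrt{\log(2D)/D}\right)} .
\]
The factor $D$ is absorbed because $r\ge9^D$.

\medskip\noindent\textbf{Step 4: each term factors.}
Fix a term $(i,I)$ of \eqref{eq:interp}. For $c\in\F_3$ and $x'\in\Omega'$, consider the wires $((u,x'),(v,y'),j)$ with this $x'$. Let $V^-_{c,x'}$ be spanned by those with $u_i=c$, and $V^+_{c,x'}$ by those with $v_i=c$. Each of the two families decomposes $V$ into a direct sum of modules of rank $r/(3|\Omega'|)$. The $\phi_{\tau,\ell,c}$ whose type contains this $x'$ form a basis of $V^-_{c,x'}$, and the corresponding $\psi_{\tau,\ell,c}$ form a basis of $V^+_{c,x'}$. Consequently:
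\begin{itemize}
\item each $h_f$ vanishes on all but one of the $V^-_{c,x'}$;
\item $M_i$ maps $V^-_{c,x'}$ into $V^+_{c,x'}$;
\item each $g_f$ lies in one of the $V^+_{c,x'}$.
\end{itemize}
Up to sign, $T$ is the product of the pure elements $\bigwedge_{u:u_i=c}T_{(u,x')}\in\Lambda V^-_{c,x'}$. Each contraction acts on just one of these factors, $\Lambda M_i$ acts on each factor separately, and each $g_f$ can be moved to the factor to which it belongs. Hence the term, without its coefficient, equals
\[
\pm\bigwedge_{c\in\F_3}\ \bigwedge_{x'\in\Omega'}T^c_{x'},\qquad T^c_{x'}\in\Lambda V^+_{c,x'} .
\]
Here $T^c_{x'}$ is pure, and it is the image of $\bigwedge_{u:u_i=c}T_{(u,x')}$ under a linear map with entries in $\RR$.

Put $U^c_{y'}=\bigwedge_{v:v_i=c}U_{(v,y')}$. The elements $T^c_{x'}$ and $U^c_{y'}$ involve only the $r/3$ wires with $v_i=c$. These three sets of wires are disjoint, so the pairing of our term with $\bigwedge_yU_y$ is
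\[
\pm\prod_{c\in\F_3}\Big\langle\bigwedge_{y'}U^c_{y'},\ \bigwedge_{x'}T^c_{x'}\Big\rangle .
\]
For each $c$, give the wires with $v_i=c$ the new tail $x'$ and the new head $y'$. Every pair $(x',y')$ gets the same number $m|G|^2/3$ of wires. Thus each factor is the value of an $\Omega'$-system, and its coordinates have the stated form. All signs are determined by $i$, $I$ and the parities.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
If $p<27$, use the defining sum. Otherwise let $h\ge0$ be the largest integer with $K=3^{2^{h+1}-1}\le p^{1/3}$. Then $2^h=\Theta(\log p)$. Let $l\ge 0$ be least with $3^{l+1}\ge2^h$, and put
\[
D_j=2^{h-j},\qquad\Omega_j=\F_3^{D_j}\times\dots\times\F_3^{D_h}\qquad(0\le j\le h).
\]
Let $\Omega_{h+1}$ be a single point. Note that $|\Omega_0|=K$.

Lemma~\ref{lem:pre} gives $\Omega_0$-systems with $r\le5pB$ wires. Apply Lemma~\ref{lem:split} recursively for $j=0,\dots,h$. At level $j$ we have $\Omega_j$-systems with $r/3^j$ wires. Since $|\Omega_j|\ge3^{h+1-j}$, every element at every level involves at most $r^*=r/3^{h+1}$ wires. At level $h+1$, write out the pairing as a sum of $2^{r^*}$ products. Then expand the coordinates back through the $h+1$ levels, down to the table entries.

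The result is a formula of depth $O(h+1)$. Multiplying the fan-ins of its layers, we find that the logarithm of its size is
\[
O\bigg(K^2+\sum_{j=0}^h\frac r{3^j}\sqrt{\frac{h+1}{2^{h-j}}}+(h+2)(r^*+\log K)+\log p\bigg).
\]
The sum is geometric with ratio $\sqrt2/3$, so it is $O\big(r\sqrt{(h+1)/2^h}\big)=O(pB\eta(p))$. The same bound holds for $(h+2)r^*$. The remaining terms are $O(p^{2/3})$.

The constants of the formula are of three kinds: signs, the numbers $\rho_i(\prod_{f\in I}\lambda_f)$, and the entries of the linear maps in Step 4. Those of the second kind come from polynomial products and an invertible linear system of order $\mathrm{poly}(r)$. Those of the third kind are, up to sign, determinants of submatrices of $M_i$ bordered by some of the vectors $g_f$ and forms $h_f$. So each constant can be computed in time $\mathrm{poly}(r,k)$ with a division-free determinant algorithm \cite{Ber}.

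If $k$ and $p$ are fixed, then $\RR$ is a fixed finite ring and $r=O(B)$. The same computations are then in $\NC^2$, so they need space $O(\log^2r)$. The formula has constant depth, and every summation index has $O(r)$ bits. Hence it can be written out in space $O(B)$.
\end{proof}

\section{Constraint Sums Mod $2^k$}\label{sec:converse}

We first simulate a constraint sum by a permanent. The reduction is in the spirit of those in \cite{Val,CX}. Its gadget contributes a power of $2$ only when it is used.

\begin{lemma}\label{lem:gadget}
If $H$ has $m$ arcs, there is an explicit matrix $W$ of order at most $10mn+3m$ with $\perm(W)=4^mZ_H$. Its entries are $0$, $\pm1$ and entries of the matrices $X^e$.
\end{lemma}

\begin{proof}
We describe a weighted digraph with adjacency matrix $W$, so that $\perm(W)$ is the total weight of its cycle covers. Weights are $1$ unless stated otherwise.

A \emph{coupler} has five vertices, each with a loop: a centre, and two \emph{ports} that each consist of an entry and an exit. It has arcs from both entries to the centre and from the centre to both exits. It also has all four arcs from an entry to an exit, with weight $-1$. For each arc $e$ of $H$, each end $v$ of $e$ and each $i\in[n]$, take a coupler $(v,e,i)$. One of its ports belongs to $v$ and the other to $e$.

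Give every vertex and every arc of $H$ a \emph{hub} without a loop, and add the following \emph{outer} arcs. They always reach a port at its entry and leave it from its exit.
\begin{itemize}
\item For each vertex $v$ and each $i$, add a chain that leaves the hub of $v$, visits the ports of $v$ in all couplers $(v,e,i)$, and returns to the hub.
\item For each $e=(u,v)$ and all $i,j$, join the hub of $e$ to its port in $(u,e,i)$, this port to its port in $(v,e,j)$ with weight $X^e_{ij}$, and that port to the hub.
\end{itemize}

Fix the outer arcs of a cycle cover and consider one coupler. Entries and exits that meet no outer arc must use their loops. So the outer arcs meet the same number $q$ of entries and of exits. The completions inside the coupler have total weight $1$ if $q=0$, and $1-1=0$ if $q=1$. If $q=2$, there are two pairings, and at most one path can use the centre. The total is then $2(1-1-1)=-2$.

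Thus only those choices survive in which every coupler has both ports fully used or both unused. Regard a used port as an arc from its entry to its exit. The outer arcs then form disjoint cycles, exactly one through each hub. So each vertex $v$ selects a value $\varphi(v)$ and each arc $(u,v)$ selects a pair, which the couplers force to be $(\varphi(u),\varphi(v))$. Exactly $2m$ couplers are used, and they contribute $(-2)^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Lemma~\ref{lem:gadget}, a $k$-constraint sum modulo $2^k$ can be read from one permanent of order $O(kn)$ modulo $2^{3k}$. A permanent is a hafnian of twice the order.

To reduce a hafnian to constraint sums, use \eqref{eq:main} together with
\[
\Phi_j(A,Q)=\sum_{F,F'}\sgn(F')\sum_{\varphi:[2j]\to[n]}\ \prod_{i=1}^{2j-1}[\varphi(i)<\varphi(i+1)]\prod_{\{u<v\}\in F}A_{\varphi(u),\varphi(v)}\prod_{\{u<v\}\in F'}Q_{\varphi(u),\varphi(v)},
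\]
where $F$ and $F'$ range over the perfect matchings of $[2j]$. There are $k^{O(k)}$ inner sums, and each is a constraint sum of order $n$ with at most $4j\le8k$ arcs. The truncated matrix $Q$ and $\pf(C)$ are computable in polynomial time. Substituting $z=x^{8knd+1}$ makes the entries univariate, of degree $\mathrm{poly}(k,n,d)$, without losing any coefficient of the result.

These reductions form a cycle. Only the passage from hafnians to permanents uses both of the steps that change $k$. There we need the constraint sums only modulo $2^k$, and we may treat their order constraints separately so as to stay within modulus $2^{8k}$, as follows.

Fix $F$ and $F'$ with $j\ge1$. For each $u\in[2j]$ and $i\in[n]$, take one gadget that has three ports. It consists of three entries, three exits and some internal vertices, all with loops, and we require that its completions have total weight $1$ if no entry is used, $4$ if all are used, and $0$ otherwise. Two couplers provide it: join one port of each into a cycle by two arcs, from the exit of each to the entry of the other, after inserting into this cycle one port of a third coupler. This has weight $(-2)^3$ rather than $4$; to save a coupler, let the first port instead be the chain that runs through one port of each of two couplers, and let their remaining ports be the other two. By the analysis in Lemma~\ref{lem:gadget}, the weight is then $(-2)^2=4$, as required.

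Now use one hub for each edge of $F$ and of $F'$, wired as the arc hubs in Lemma~\ref{lem:gadget} through the second and third ports respectively. Use a single further hub whose cycles pass through the first ports of the gadgets $(1,i_1),\dots,(2j,i_{2j})$, with an arc from $(u,i)$ to $(u+1,i')$ whenever $i<i'$. The permanent is $4^{2j}$ times the inner sum. Finally, merge the hub of each edge of $F$ with the order constraints only through these gadgets, so that no further factor arises. As $4j\le 8k-8$, the inner sum modulo $2^k$ is determined by this permanent modulo $2^{4j+k}$.

It remains to note that less precision suffices for large $j$. By the proof of Lemma~\ref{lem:expand}, before the M\"obius inversion, \eqref{eq:main} also holds with $c_j$ removed and with the term of $F$ in $\Phi_j$ weighted by $\sgn(F)w(F)$. Since $w(F)$ is divisible by $2^{\lceil j/2\rceil}$, the inner sum is needed only modulo $2^{k-\lceil j/2\rceil}$. The modulus of the permanent then has exponent at most $k+\frac72j\le k+7(k-1)<8k$.
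\end{proof}

\section{Conclusion}

We showed that modulo $2^k$ the permanent and the hafnian reduce to networks with $O(k\log n)$ Boolean wires. This gave algorithms with exponent $o(k)$ over every commutative ring in which $2^k=0$, and they remain in $\PL$ for integer polynomials and fixed $k$. The constants are large, so the gain over earlier algorithms is asymptotic in $k$.

The exact growth of the exponent remains open. By Theorem~\ref{thm:main2}, an exponent $O(k^{1-\varepsilon})$ for the permanent is equivalent to such an exponent for $k$-constraint sums. It would also be interesting to obtain time $2^{o(n)}$ when $k$ is proportional to $n$, where our bound gives nothing.

\end{document}
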